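\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On doubly saturated Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\it doubly saturated $R(s,t)$-good} if it has no clique of size $s$ and no independent set of size $t$, but adding any non-edge creates such a clique and removing any edge creates such an independent set.
Przybocki, Mackey, Heule, and Subercaseaux~\cite{PMHS} conjectured that these graphs exist for all $3\le s\le t$ other than $(s,t)=(3,4)$ and $(3,6)$.
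This was known for $s=4$, for $s=3$ and odd $t\ge17$, and for finitely many other pairs.

We prove the conjecture for all but finitely many pairs $(s,t)$.
We also show that, for even $t$, the smallest doubly saturated $R(3,t)$-good graph has $(2+o(1))t$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs below are finite and simple.
We write $\alpha(G)$ for the independence number of a graph $G$, and $G-e$ and $G+e$ for the result of removing an edge $e$ and of adding a non-edge $e$.
A graph is {\it $\alpha$-critical} if the removal of any edge increases its independence number; edgeless graphs qualify.
We put $[n]=\{1,\ldots,n\}$, and logarithms are natural.

The study of saturation goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, who considered graphs with no $K_s$ in which every new edge creates a $K_s$.
For induced subgraphs, edges and non-edges play the same role.
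A graph is {\it $H$-induced-saturated} if it has no induced copy of $H$ but gains one whenever a single adjacency is changed~\cite{MS,AC}.
Here even existence is a problem.
There is no such graph when $H$ is the path on four vertices~\cite{MS}.
Extending an example of R\"aty~\cite{Raty}, Cho, Choi, and Park~\cite{CCP} constructed them for all paths on $3n$ vertices.
Dvo\v{r}\'ak~\cite{Dvorak} then handled all paths on at least six vertices, and Choi~\cite{Choi} recently handled even cycles.

Complete and edgeless graphs $H$ are left out of this theory, since removing an edge never creates a clique and adding one never creates an independent set.
The obstruction disappears when the two are forbidden together.
A graph $G$, neither complete nor edgeless, is {\it doubly saturated $R(s,t)$-good} if it has no clique of size $s$ and no independent set of size $t$, every $G+e$ has a clique of size $s$, and every $G-e$ has an independent set of size $t$.
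Taking complements exchanges $s$ and $t$.
As recounted in~\cite{PMHS}, Albertson and Berman asked in 1980 whether the $5$-cycle is the only example, and in 1982 Grinstead and Roberts found three more and asked whether there are others.
Przybocki, Mackey, Heule, and Subercaseaux found the first infinite family and proposed the following.

\begin{conj}[\cite{PMHS}]\label{conj}
If $3\le s\le t$ and $(s,t)\notin\{(3,4),(3,6)\}$, then there is a doubly saturated $R(s,t)$-good graph.
\end{conj}

They verified it by computer for $s=3$ and $t\le10$, and for $s=t\le20$.
The general results are as follows; part (ii) is due to Saigal and Parthasarathy, and its proof is computer-assisted.

\begin{thm}[\cite{PMHS,SP}]\label{thm:known}\mbox{}
\begin{enumerate}[\rm(i)]
\item For every $t\ge4$, there is a doubly saturated $R(4,t)$-good graph on $6t-11$ vertices.
\item For every odd $t\ge17$, there is a doubly saturated $R(3,t)$-good graph on $5t-10$ vertices.
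\item Every doubly saturated $R(s,t)$-good graph has at least $2s+2t-7$ vertices.
\end{enumerate}
\end{thm}

To our knowledge, Conjecture~\ref{conj} was known for only finitely many pairs with $s\ge5$.
Our main result is that it has only finitely many possible exceptions.

\begin{thm}\label{thm:main}
There is a constant $t_0$ such that a doubly saturated $R(s,t)$-good graph exists whenever $3\le s\le t$ and $t\ge t_0$.
\end{thm}

We do not determine $t_0$, so finitely many pairs remain undecided.
The theorem comes from three constructions.
In each statement $t$ is larger than an absolute constant, and error terms are uniform in $s$.

\begin{thm}\label{thm:large}
If $(\log t)^2\le s\le t$, then there is a doubly saturated $R(s,t)$-good graph on fewer than $2st$ vertices.
\end{thm}

\begin{thm}\label{thm:small}
If $5\le s\le(\log t)^2$, then there is a doubly saturated $R(s,t)$-good graph on $(4+o(1))t$ vertices.
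\end{thm}

\begin{thm}\label{thm:three}
If $t$ is even, then there is a doubly saturated $R(3,t)$-good graph on $2t+O(t^{7/8})$ vertices.
\end{thm}

The last construction is asymptotically as small as possible.

\begin{cor}\label{cor}
For even $t\to\infty$, the minimum number of vertices of a doubly saturated $R(3,t)$-good graph is $(2+o(1))t$.
\end{cor}

Our starting point is the method of Cho, Choi, and Park~\cite{CCP}: define the graph on a group, with so many symmetries that one witness serves a whole orbit of pairs.
We apply it to parts of the graph rather than to the whole.
For Theorem~\ref{thm:small}, one part is a Cayley graph, and a single gadget handles all translates of a non-edge.
The gadgets have few orbits of pairs, so we arrange one witness for each orbit and spread it by random automorphisms.
For Theorem~\ref{thm:large}, the symmetry is complementation.
Theorem~\ref{thm:three} is modelled on the Kneser graph $K(5,2)$, which also appears in~\cite{CCP}.
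Two further ingredients are classical: circular cliques~\cite{BH}, and odd subdivisions of complete graphs as examples of $\alpha$-critical graphs~\cite{LP}.
We use the Chernoff and Azuma inequalities~\cite{AS} throughout.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} and Corollary~\ref{cor}, and gives a criterion shared by the three constructions.
These occupy Sections~\ref{sec:large}, \ref{sec:small}, and~\ref{sec:three}.
Section~\ref{sec:rmk} lists some questions, and three auxiliary lemmas are proved in the appendix.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Let $t$ be large.
For $s\ge5$, use Theorem~\ref{thm:large} or~\ref{thm:small}.
For $s=4$, use Theorem~\ref{thm:known}(i).
For $s=3$, use Theorem~\ref{thm:three} if $t$ is even and Theorem~\ref{thm:known}(ii) if $t$ is odd.
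The corollary follows from Theorems~\ref{thm:three} and~\ref{thm:known}(iii).
\end{proof}

All our graphs $G$ have the following shape.
We start with an $\alpha$-critical graph $F_0$ and replace each vertex by a clique, called a {\it bag}.
Adjacent bags are joined completely, and there are no other edges between bags.
The resulting graph $F$, the {\it expansion} of $F_0$, is an induced subgraph of $G$.
The remaining vertices of $G$ are called {\it hubs}.
We identify bags with vertices of $F_0$.

A set $J$ of hubs {\it covers} a bag if every vertex of the bag has a neighbor in $J$.
Let $C(J)$ be the set of bags covered by $J$, and define the {\it loss} of $J$ by
\[\ell(J)=\alpha(F_0)-\alpha(F_0-C(J)).\]

\begin{lem}\label{lem:crit}
Suppose that $\alpha(F_0)=t-2$ and that the following hold.
\begin{enumerate}[\rm(H1)]
\item No single hub covers a bag, and for every edge $xy$ of $F$ some hub is adjacent to neither $x$ nor $y$.
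\item $\ell(\{u,v\})=0$ for all adjacent hubs $u,v$.
\item $\ell(J)\ge|J|-1$ for every independent set $J$ of hubs.
\item If a hub $u$ is adjacent to a vertex $x$ of a bag $B$, then there are a hub $v$ adjacent to neither $u$ nor $x$, and a maximum independent set of $F_0$ that contains $B$ and no other member of $C(\{u,v\})$.
\end{enumerate}
Then $G$ has no independent set of size $t$, but $G-e$ has one for every edge $e$.
\end{lem}

\begin{proof}
An independent set whose set of hubs is $J$ has at most $|J|+\alpha(F_0)-\ell(J)\le t-1$ vertices, by (H3).
For each edge $e$ we now find $t$ vertices that span only $e$.

If $e=uv$ joins two hubs, then by (H2) some maximum independent set of $F_0$ avoids $C(\{u,v\})$.
Take $u$, $v$, and a common non-neighbor of $u$ and $v$ in each of its bags.
If $e=ux$ joins a hub to $F$, do the same with the hub $v$ and the set given by (H4), taking $x$ from $B$.

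Let $e=xy$ be an edge of $F$, and let $u$ be a hub adjacent to neither end.
If $x$ and $y$ lie in different bags, then by $\alpha$-criticality there are $t-1$ bags that span only the edge between these two bags.
If they lie in one bag, then some maximum independent set of $F_0$ contains it, as every vertex of an $\alpha$-critical graph lies in such a set.
In both cases take $x$, $y$, $u$, and a non-neighbor of $u$ in each of the other chosen bags.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

The following lemma is proved in the appendix.

\begin{lem}\label{lem:colour}
For every large even $n$, there are a proper edge-coloring of $K_n$ with color set $[n-1]$ and a partition $X_0\cup X_1\cup X_2$ of its vertices such that
\begin{enumerate}[\rm(a)]
\item every component of the subgraph formed by colors $1,2,3$ has at most six vertices and lies in one $X_i$;
\item every color appears on at least $n/100$ edges inside each $X_i$.
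\end{enumerate}
\end{lem}

\subsection{The construction of $G$ and its complement}

Let $k$ and $m$ be the odd integers with $s-k,\,t-m\in\{2,3\}$.
Let $\pi$ be the identity on $[m]$ if $t=m+2$, and the $3$-cycle $(1\,2\,3)$ otherwise.
Apply Lemma~\ref{lem:colour} to $K_{k+1}$, with vertex set $X$.
Define $F$ on $[m]\times X$ by lifting each edge $ab$ of $K_{k+1}$ to $m$ edges of the same color.
These are $(g,a)(\pi(g),b)$ if $a\in X_2$ and $b\in X_0$, and $(g,a)(g,b)$ if $ab$ does not join $X_2$ to $X_0$, where $g\in[m]$.

Call $\{g\}\times X$ the $g$th {\it block}, and call the sets $\{g\}\times X_i$ bags.
Then $F$ is the expansion of a disjoint union $F_0$ of triangles and at most one $9$-cycle, and each block consists of three consecutive bags.
Thus $F_0$ is $\alpha$-critical and $\alpha(F_0)=t-2$.
Every $x\in V(F)$ has exactly one neighbor $x^j$ of each color $j\in[k]$.

Define $F'$ in the same way with $(k,s)$ and $(m,t)$ exchanged.
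It has $k$ blocks, and every $u\in V(F')$ has exactly one neighbor $u^g$ in $F'$ of each color $g\in[m]$.
For a vertex of $F$ or $F'$, let $\beta(\cdot)$ be the number of its block.

Form an auxiliary graph on $V(F)\times V(F')$ by joining $(x,u)$ to $(x^{\beta(u)},u)$ and to $(x,u^{\beta(x)})$.
It is the union of two perfect matchings, so it consists of even cycles.
On each cycle select every second vertex, choosing between the two ways uniformly and independently.
Let $G$ consist of $F$, the complement of $F'$, and the edges $xu$ for the selected pairs $(x,u)$.
It has $m(k+1)+k(m+1)<2st$ vertices.
Since the unselected pairs also alternate on each cycle, the complement of $G$ arises from the same construction with $F$ and $F'$ exchanged.

\begin{lem}\label{lem:mixed}
With probability $1-o(1)$ the following holds, and so does the statement with $F$ and $F'$ exchanged.
If $B$ is a bag in the $g$th block of $F$, $u,v\in V(F')$, and $v\notin\{u,u^g\}$, then $B$ contains a common neighbor and a common non-neighbor of $u$ and $v$.
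\end{lem}

\begin{proof}
Consider the auxiliary cycle through a pair $(x,u)$.
If $\beta(u)>3$, then its second coordinates stay in block $\beta(u)$, so its first coordinates are $x$ and $x^{\beta(u)}$.
If $\beta(u)\le3$, then its second coordinates stay in blocks $1,2,3$, so its first coordinates are reached from $x$ along colors $1,2,3$.
By Lemma~\ref{lem:colour}(a), every cycle therefore has at most six first coordinates.
Moreover, if $x$ and $x^{\beta(u)}$ both lie in $B$, then in either case the first coordinates stay in $B$, and hence the second coordinates are $u$ and $u^g$.

By Lemma~\ref{lem:colour}(b), at least $k/50$ vertices $x$ satisfy $x,x^{\beta(u)}\in B$.
For these $x$, the cycle through $(x,u)$ contains no pair with second coordinate $v$.
So we can greedily choose $k/600$ of them for which all the pairs $(x,u)$ and $(x,v)$ lie on different cycles.
The corresponding adjacencies are independent and uniform, and so the conclusion fails for $B,u,v$ with probability at most $2(3/4)^{k/600}$.
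There are $t^{O(1)}$ choices of $B,u,v$, and $k,m\ge(\log t)^2-3$.
The exchanged statement is symmetric.
\end{proof}

Fix an outcome with these properties.

\subsection{Removing an edge or adding a non-edge}

We apply Lemma~\ref{lem:crit} with the vertices of $F'$ as hubs.
The first half of (H1) follows from Lemma~\ref{lem:mixed}.
For the second half, apply the exchanged statement to a block $j$ of $F'$ with $y\ne x^j$.
Adjacent hubs cover no bag by Lemma~\ref{lem:mixed}, which gives (H2).

Two non-adjacent hubs have the form $u,u^g$.
By construction, every vertex of block $g$ is adjacent to exactly one of them.
By Lemma~\ref{lem:mixed}, they cover no bag outside this block.

Let $J$ be an independent set of hubs and $u\in J$.
The other members of $J$ are the vertices $u^g$ for $|J|-1$ different values of $g$, so $J$ covers $|J|-1$ blocks.
The middle bags of these blocks can be added to any independent set of $F_0-C(J)$.
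This gives (H3).

For (H4), take $v=u^{\beta(x)}$.
We need a maximum independent set of $F_0$ that meets block $\beta(x)$ only in the bag of $x$.
This is trivial in a triangle.
In the $9$-cycle $0,1,\ldots,8$ with block $\{0,1,2\}$, use $\{0,3,5,7\}$, $\{1,3,5,7\}$, or $\{2,4,6,8\}$.

Hence $G$ has no independent set of size $t$, while every $G-e$ has one.
The same argument in the complement shows that $G$ has no clique of size $s$, while every $G+e$ has one.
Theorem~\ref{thm:large} follows.

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Let $k=s-2\ge3$.
In Subsection~\ref{subsec:con} we construct $G$.
Subsection~\ref{subsec:clique} deals with cliques, and Subsection~\ref{subsec:ind} with independent sets.

\subsection{The construction of $G$ and its symmetries}\label{subsec:con}

The Siegel--Walfisz theorem~\cite{Dav} states that, for fixed $A$, the number of primes up to $x$ in a reduced residue class modulo $d$ is asymptotic to $x/(\varphi(d)\log x)$, uniformly for $d\le(\log x)^A$.
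Define $x$ by $0.44\,x^{34}=(k+1)t$.
As $(k+1)(k+2)\le(\log x)^5$, there is a prime $p\in[x,1.01x]$ with $p\equiv-1\pmod{(k+1)(k+2)}$.
Then
\begin{equation}\label{eq:p}
0.31\le\frac{(k+1)t}{p^{34}}\le0.44,
\end{equation}
and $k=O((\log p)^2)$.
Put $q=(p+1)/(k+1)$ and $q'=(p+1)/(k+2)$, so that $q'\le q-1$.
We measure the {\it distance} between elements of $\F_p$ along the cycle $0,1,\ldots,p-1$.

\begin{lem}\label{lem:circle}
The following hold in $\F_p$.
\begin{enumerate}[\rm(a)]
\item No $k+1$ elements have pairwise distances at least $q$, and no $k+2$ have pairwise distances at least $q'$.
\item Given $a,b$ at distance less than $q$, possibly equal, there are $k-1$ elements at distance at least $q$ from $a$, from $b$, and from each other.
\item Given $a,b$ at distance less than $q'$, possibly equal, there are $k$ elements at distance at least $q'$ from $a$, from $b$, and from each other.
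\item A nonempty set with pairwise distances less than $q$ lies in $\{a,a+1,\ldots,a+q-1\}$ for one of its members $a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the gaps between consecutive elements would sum to at least $p+1$.
For (b), write $b=a+d$ with $0\le d<q$ and take $b+q,\ldots,b+(k-1)q$; the last gap is $2q-1-d\ge q$.
For (c), similarly take $b+q',\ldots,b+kq'$.
For (d), translate one member to $0$ and represent the others by integers in $(-q,q)$.
As $p\ge3q$, any two of these integers differ by less than $q$, so the least one will do.
\end{proof}

\paragraph{The hubs.}
The hubs are the polynomials over $\F_p$ of degree less than $30$.
The {\it type} $\tau(z)$ of a hub $z$ is its coefficient of $X^3$.
Its {\it level} $w(z)\in\F_p^{26}$ is the vector of its coefficients of $X^4,\ldots,X^{29}$.
We call the elements $1,\ldots,30$ of $\F_p$ {\it points}.
Two hubs are joined by a {\it long} edge if their types are at distance at least $q$.
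They are joined by a {\it short} edge if their types are at distance at least $q'$ but less than $q$, they have the same level, and they take the same value at no more than one point.
The hubs thus induce a Cayley graph.

Let $\D$ contain one polynomial from each pair $\pm\delta$, where $\delta$ is the difference of two distinct non-adjacent hubs.
We may assume that $\D$ contains the constants $1,\ldots,30$.
For $\delta\in\D$ choose a point $i(\delta)$ at which $\delta$ does not vanish, with $i(\delta)=\delta$ for these constants.
The {\it phase} of a hub $z$ is $\phi_\delta(z)=z(i(\delta))/\delta(i(\delta))$.
Thus $\phi_\delta(z+\delta)=\phi_\delta(z)+1$.

A {\it direction} is a one-dimensional subspace $L$ of $\F_p^{26}$.
Let $\D_L$ consist of the $\delta\in\D$ with $0\ne w(\delta)\in L$, and add all $\delta\in\D$ with $w(\delta)=0$ to one fixed $\D_L$.
The sets $\D_L$ partition $\D$, and $|\D_L|\le p^5$.
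An {\it $L$-class} is the set of hubs whose levels lie in a given coset of $L$.

\paragraph{The gadgets.}
For $h\ge4$, let $S_h$ be the graph on the vertices $v_{ij}$, $i,j\in[h]$, in which $v_{ij}$ is adjacent to $v_{ii}$ and $v_{ji}$ whenever $i\ne j$.
It is $K_h$ with every edge subdivided twice, so it has no triangle.
The $j$th {\it column} is the independent set $\{v_{ij}:i\in[h]\}$.
Permutations of $[h]$ act as automorphisms and permute the columns.

\begin{lem}\label{lem:S}
The graph $S_h$ is $\alpha$-critical, and $\alpha(S_h)=\binom h2+1$.
Let $Y$ be an independent set of $S_h$.
If $Y$ misses a column, then some maximum independent set contains that column and avoids $Y$.
If $Y$ meets every column, then it meets every maximum independent set.
\end{lem}

\begin{proof}
An independent set with $\sigma$ vertices $v_{ii}$ has at most $\sigma+\binom h2-\binom\sigma2\le\binom h2+1$ elements.
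Column $j$, together with either vertex of each pair $\{v_{il},v_{li}\}$ with $i\ne l$ and $i,l\ne j$, attains this bound.
If $Y$ misses column $j$, then these choices can avoid $Y$.

A maximum independent set has $\sigma\in\{1,2\}$.
So it contains either a whole column, or two columns $i,j$ except for $v_{ij}$ and $v_{ji}$.
As $Y$ does not contain both $v_{ij}$ and $v_{ji}$, the last assertion follows.

For criticality, add $v_{ij}$ to a maximum independent set that contains $v_{ji}$ but not $v_{ii}$, or to one that contains $v_{ii}$ and $v_{jj}$.
The only edge spanned is $v_{ij}v_{ji}$ or $v_{ij}v_{ii}$, respectively.
\end{proof}

The next two lemmas are proved in the appendix.
An {\it interval} is a set of consecutive elements of $\F_p$.

\begin{lem}\label{lem:part}
There are partitions $\mathcal P_\delta$ of $\F_p$, for $\delta\in\D$, into sets of size at least $p/4$ such that
\begin{enumerate}[\rm(P1)]
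\item if $\tau(\delta)=0$, then no set in $\mathcal P_\delta$ contains two consecutive elements;
\item if $\delta\in\D_L$ and $\Phi\in\mathcal P_\delta$, then $\mathcal P_{\delta'}$ contains an interval of size $|\Phi|$ for at least two $\delta'\in\D_L$;
\item $\sum_{\delta\in\D}\sum_{\Phi\in\mathcal P_\delta}\bigl(\binom{p|\Phi|}2+1\bigr)=t-2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:label}
Let $\Phi\subseteq\F_p$ with $|\Phi|\ge p/4$, let $h=p|\Phi|$, and let $i$ be a point.
We can give each vertex $v$ of $S_h$ a label $(a_v,b_v)\in\Phi\times\F_p$, and each column a point other than $i$, so that
\begin{enumerate}[\rm(L1)]
\item every label occurs exactly once in each column, and every point other than $i$ is given to some column;
\item $a_v-a_{v'}\notin\{0,\pm1\}$ for all adjacent $v,v'$;
\item any two non-adjacent vertices in different columns are mapped by some permutation of $[h]$ to vertices $v,v'$ such that $a_v=a_{v'}$ and their columns have different points.
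\end{enumerate}
\end{lem}

For $\delta\in\D$ and $\Phi\in\mathcal P_\delta$, let $S(\delta,\Phi)$ be a copy of $S_{p|\Phi|}$, labeled by Lemma~\ref{lem:label} with $i=i(\delta)$.
Let $F_0$ be the disjoint union of these graphs, so that $\alpha(F_0)=t-2$.
Let $F$ be its expansion with bags $\{v^+,v^-\}$ of size two.
We do not distinguish a component of $F_0$ from its expansion.
For a vertex $v$ of $S(\delta,\Phi)$ whose column has point $i_v$, define the sets of hubs
\[W(v^+)=\{z:\phi_\delta(z)=a_v,\ z(i_v)=b_v\},\qquad W(v^-)=W(v^+)+\delta.\]

\paragraph{Joining the hubs to the gadgets.}
Let $F_L$ be the union of the components of $F$ that belong to members of $\D_L$.
It has at most $2p^9$ vertices.
Let $\Gamma_L$ be the group of automorphisms of $F_L$ generated by permuting components of equal size, permuting the indices of a component, and swapping the two vertices of a bag.

For every direction $L$ and every $L$-class $K$, choose $\theta_K\in\Gamma_L$, and a hub $y_{K,\delta}$ for each $\delta\in\D_L$, all uniformly and independently.
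Join $z\in K$ to $x\in V(F_L)$ if and only if
\[z+y_{K,\delta}\in W(\theta_K(x)),\]
where $\delta$ is the difference to which the component of $\theta_K(x)$ belongs.
This defines $G$.
It has $p^{30}=o(t)$ hubs, and $|V(F)|=(4+o(1))t$ by (P3).

Three properties hold for every outcome.
\begin{enumerate}[\rm(G1)]
\item On each level, the neighbors of $x\in V(F)$ are the hubs with two prescribed values at two prescribed points. So $x$ has neighbors of every type, and is adjacent to a $p^{-2}$ fraction of the hubs.
\item The neighbors of a hub in $F$ form an independent set and meet at most two bags of each column.
\item For any two hubs $z,z'$, the set $C(\{z,z'\})$ is independent in $F_0$.
\end{enumerate}
To see (G2), note that a hub of phase $a$ lies in $W(v^+)$ only if $a_v=a$, and in $W(v^-)$ only if $a_v=a-1$; now use (L1) and (L2).
Property (G3) follows, as every bag covered by $\{z,z'\}$ contains a neighbor of $z$.

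We say that $z,z'$ {\it block} a component if $C(\{z,z'\})$ meets all its columns.
By (G3) and Lemma~\ref{lem:S}, this happens exactly when they cause a positive loss in that component.

\begin{lem}\label{lem:random}
With probability $1-o(1)$,
\begin{enumerate}[\rm(R1)]
\item any two non-adjacent vertices of $F$ have a common neighbor of every type;
\item any two hubs on different levels have a common neighbor in $F$;
\item for every $L$, no two hubs in different $L$-classes block a component of $F_L$.
\end{enumerate}
\end{lem}

\begin{proof}
As $G$ has $p^{O(1)}$ vertices, it suffices to show that each instance fails with probability $e^{-\Omega(p)}$.

(R1) Let $x\in V(F_L)$ and $x'\in V(F_{L'})$ be non-adjacent, and let $z$ be a hub.
We claim that $z$ is adjacent to both with probability at least $p^{-22}/4$.
If $L\ne L'$, then the probability is $p^{-4}$.
Let $L=L'$, and let $K$ be the $L$-class of $z$.
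Any given image of $(x,x')$ under $\Gamma_L$ is produced by $\theta_K$ with probability at least $p^{-18}/4$.
So it suffices to find one image for which the conditional probability is at least $p^{-4}$.

If $x,x'$ lie in different components, then by (P2) we may map them into components of different members of $\D_L$.
The two translations are independent, so the probability is $p^{-4}$.
If they lie in different columns of one component, map them to $v^+,v'^+$ with $v,v'$ as in (L3).
Then $W(v^+)\cap W(v'^+)$ is given by values at three distinct points, so the probability is $p^{-3}$.

If they lie in one column, map their component to some $S(\delta,\Phi)$ with $\Phi$ an interval, using (P2).
Consider the pairs $v,v'$ in a column with $(a_{v'},b_{v'})=(a_v+1,b_v+\delta(i_v))$.
They satisfy $W(v^-)=W(v'^+)$.
There are at least $p$ such pairs, and every vertex of the column is in one or two of them.
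So one of them contains the column's vertex $v_{jj}$ and another does not.
These represent both orbits of pairs within a column, and we get probability $p^{-2}$.
This proves the claim.

Take a $24$-dimensional subspace of $\F_p^{26}$ that meets $L+L'$ only in $0$, and one hub of the required type on each of its levels.
These $p^{24}$ hubs lie in distinct $L$-classes and in distinct $L'$-classes, so their events are independent.
All of them fail with probability at most $e^{-p^2/4}$.

(R2) The two hubs lie in different $L$-classes for all but one of the more than $p^{25}$ directions $L$.
For each such $L$, a fixed vertex of $F_L$ is adjacent to both with probability $p^{-4}$, and these events are independent.

(R3) Let $z,z'$ lie in different $L$-classes.
Reveal everything except the swaps within bags for the class of $z'$.
A bag that contains a neighbor of each of $z,z'$ is then covered with probability $1/2$, independently of the others.
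By (G2), no other bag is covered and each column has at most two such bags.
So a given component is blocked with probability at most $(3/4)^{p^2/4}$.
\end{proof}

Fix an outcome satisfying (R1)--(R3).

\subsection{Cliques of $G$ and of $G+e$}\label{subsec:clique}

\begin{prop}\label{prop:clique}
The graph $G$ has no clique of size $s$, but $G+e$ has one for every non-edge $e$.
\end{prop}

\begin{proof}
A clique of hubs has at most $k+1$ vertices by Lemma~\ref{lem:circle}(a).
By (G1), no short edge joins two neighbors of a vertex of $F$.
So a clique with exactly one vertex of $F$ has at most $k$ hubs.
By (G2), a clique with two or more vertices of $F$ lies in $F$, and then it has at most $4<s$ vertices.

We now find $k$ pairwise adjacent common neighbors of the ends of a non-edge $e$.
If both ends lie in $F$, then (R1) gives common neighbors of types $0,q,\ldots,(k-1)q$.

Let $e=zx$, where $z$ is a hub and $x\in V(F)$.
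On the level of $z$, the neighbors of $x$ are determined by their values at two points $i,i'$, and $z$ does not take both of these values.
Those of type $\tau(z)+q-1$ are $p$ polynomials that differ by multiples of $(X-i)(X-i')$.
At each of the other $28$ points, only one of them agrees with $z$.
So one of them, say $y$, agrees with $z$ at no more than one point, and $yz$ is a short edge.
By Lemma~\ref{lem:circle}(b) and (G1), we can add to $y$ another $k-1$ neighbors of $x$, joined to $y$, to $z$, and to each other by long edges.

Finally let $e=zz'$ join two hubs, so their types are at distance less than $q$.
If they have a common neighbor $x\in V(F)$, then we take $x$ and $k-1$ of its neighbors, using Lemma~\ref{lem:circle}(b) again.
So assume that they have none.
By (R2), they are on the same level.

Suppose that $z$ and $z'$ agree at two points $i,i'$.
Choose $\delta\in\D_L$, for some $L$, with $i(\delta)=i$, and let $K$ be the $L$-class of $z$ and $z'$.
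By (L1), some vertex $v$ of some $S(\delta,\Phi)$ has $i_v=i'$ and $z+y_{K,\delta}\in W(v^+)$.
Then $\theta_K^{-1}(v^+)$ is adjacent to both $z$ and $z'$, a contradiction.

As $zz'$ is not a short edge, the types of $z$ and $z'$ are therefore at distance less than $q'$.
Choose $k$ hubs on their level with the types given by Lemma~\ref{lem:circle}(c).
Since $p>30(k+1)$, we can choose their constant terms one at a time so that each of them differs at every point from $z$, from $z'$, and from the earlier ones.
These hubs are adjacent to $z$, to $z'$, and to each other.
\end{proof}

\subsection{Independent sets of $G$ and of $G-e$}\label{subsec:ind}

\begin{lem}\label{lem:block}
Two adjacent hubs block no component.
Let $\delta\in\D_L$, and let $z$ lie in the $L$-class $K$.
Then $z,z+\delta$ block exactly one component, namely $\theta_K^{-1}(S(\delta,\Phi))$ where $\phi_\delta(z+y_{K,\delta})\in\Phi$.
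There they cover exactly the bags $\theta_K^{-1}(v)$ with $z+y_{K,\delta}\in W(v^+)$, one in each column.
\end{lem}

\begin{proof}
Suppose that $z,z'$ block a component of some $F_L$.
By (R3) they lie in one $L$-class $K$.
Let $\theta_K$ map this component to $S(\delta,\Phi)$.
The bag $\theta_K^{-1}(v)$ is covered exactly when one of $z+y_{K,\delta}$, $z'+y_{K,\delta}$ lies in $W(v^+)$ and the other in $W(v^-)$.
In that case $z'-z$ agrees with $\delta$ at both $i(\delta)$ and $i_v$, or with $-\delta$ at both.
The sign is determined by the value at $i(\delta)$, so it is the same in all columns.
By (L1), $z'-z$ agrees with $\delta$ or with $-\delta$ at all $30$ points, and so $z'-z=\pm\delta$.
In particular $z,z'$ are non-adjacent, and they determine $\delta$ and $L$.

Conversely, let $z'=z+\delta$.
Then $z'$ lies in the $L$-class of $z$ and its phase is one larger.
So a bag $\theta_K^{-1}(v)$ with $v$ in some $S(\delta,\Phi)$ is covered exactly when $z+y_{K,\delta}\in W(v^+)$.
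The rest follows from (L1).
\end{proof}

\begin{prop}\label{prop:ind}
The graph $G$ has no independent set of size $t$, but $G-e$ has one for every edge $e$.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{lem:crit}.
Condition (H1) follows from (G1) and (G2), and (H2) from Lemma~\ref{lem:block}.

Let $J$ be a nonempty independent set of hubs.
By Lemma~\ref{lem:circle}(d), there is $z\in J$ with $\tau(z'-z)\in\{0,\ldots,q-1\}$ for all $z'\in J$.
Each pair $z,z'$ with $z'\in J\setminus\{z\}$ blocks a component.
Suppose that two such pairs block the same component, say $\theta_K^{-1}(S(\delta,\Phi))$, where $z\in K$.
By Lemma~\ref{lem:block}, they are $z,z+\delta$ and $z-\delta,z$, and $\Phi$ contains both $\phi_\delta(z+y_{K,\delta})$ and $\phi_\delta(z+y_{K,\delta})-1$.
But $\tau(\delta)$ and $-\tau(\delta)$ both lie in $\{0,\ldots,q-1\}$, so $\tau(\delta)=0$, contrary to (P1).
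Thus $J$ causes a loss in at least $|J|-1$ components, which gives (H3).

For (H4), let a hub $z$ be adjacent to $x\in V(F_L)$, let $K$ be the $L$-class of $z$, and let $\theta_K(x)=v^\pm$ lie in $S(\delta,\Phi)$.
Take the hub $z\pm\delta$, with the same sign.
It is not adjacent to $z$, and it is not adjacent to $x$ because its phase differs from that of $z$.
By Lemma~\ref{lem:block}, the two hubs block only the component of $x$, and the bag $B$ of $x$ is the only bag they cover in its column.
Apply Lemma~\ref{lem:S} in every component to $C(\{z,z\pm\delta\})\setminus\{B\}$, using the column of $B$ in the component of $x$.
This gives the required maximum independent set.
\end{proof}

Propositions~\ref{prop:clique} and~\ref{prop:ind} together prove Theorem~\ref{thm:small}.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Write $t=2M+2$.
Let $F_0$ be edgeless on $[M]\times[2]$, and let the bag $(g,i)$ be $\{x_{g,i}^{+1},x_{g,i}^{-1}\}$.
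Put $\rho=M^{-1/4}$, $\varepsilon=M^{-3/4}$, and $n=\lceil M^{7/8}\rceil$.
A {\it type} is now a $2$-subset of $\Z_5$, and we take $n$ hubs of each type.
We read an index $g\in[M]$ modulo $5$ when comparing it with a type.

Each hub $z$, of type $A$, receives an {\it entry} $z_g$ for each $g\in[M]$, all independently.
\begin{itemize}
\item If $g\in A$, then $z_g$ takes each of the {\it regular} values $\pm(1,1)$ with probability $\rho$.
\item If $A\subseteq\{g+1,g+2,g+3\}$, then $z_g$ takes each of the {\it special} values $\pm(1,-1)$ with probability $\varepsilon$.
\item In all remaining cases $z_g=0$.
\end{itemize}
If $z_g=(\sigma_1,\sigma_2)\ne0$, join $z$ to $x_{g,1}^{\sigma_1}$ and $x_{g,2}^{\sigma_2}$.
Let $\supp(z)=\{g:z_g\ne0\}$, and join two hubs if their supports are disjoint.
The resulting graph $G$ has $4M+10n=2t+O(t^{7/8})$ vertices.

\begin{lem}\label{lem:three}
For an absolute constant $c>0$, the following hold with probability $1-o(1)$.
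\begin{enumerate}[\rm(a)]
\item Two hubs with intersecting types have equal nonzero entries at some index, and opposite nonzero entries at no fewer than $M^{1/2}/5$ indices.
\item Any $\lceil M^{1/4}\rceil$ hubs of one type cover at least $cM$ bags.
\item Any two regular values at any two distinct indices are taken by a common hub.
\item Let $z$ be a hub and $g\in[M]$. Let $f$ be a special value if $g$ is in the type of $z$, and a regular value otherwise. Then some hub $y$ has $y_g=f$ and $\supp(y)\cap\supp(z)\subseteq\{g\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), both counts are sums of independent indicators with mean at least $(2/5-o(1))M^{1/2}$.
In (b), at each of the roughly $2M/5$ indices in the type, both regular values occur with probability bounded away from $0$.
So a given set fails with probability $e^{-\Omega(M)}$, and there are only $e^{o(M)}$ sets.
In (c), some type contains both indices, and each of its $n$ hubs succeeds with probability $\rho^2$; note that $n\rho^2\ge M^{3/8}$.

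For (d), with probability $1-o(1)$ every hub has at most $M^{3/4}$ regular and at most $M^{1/4}$ special entries.
Condition on such entries for $z$.
There is a type disjoint from that of $z$ whose hubs can take the value $f$ at $g$.
A hub $y$ of this type is never regular at an index where $z$ is regular.
So $y$ succeeds with probability at least
\[\varepsilon(1-2\varepsilon)^{M^{3/4}}(1-2\rho)^{M^{1/4}}\ge\varepsilon/100.\]
As $n\varepsilon\ge M^{1/8}$, a union bound finishes the proof.
\end{proof}

Fix such an outcome.
Suppose that two hubs of disjoint types both have nonzero entries at $g$.
These cannot both be regular or both be special, so they agree in exactly one coordinate.
Together with (a), this shows that any two non-adjacent hubs have a common neighbor in $F$ and cover a bag.

By (a), adjacent hubs have disjoint types, so the hubs span no triangle.
Adjacent hubs have no common neighbor in $F$, and no hub is adjacent to both vertices of a bag.
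Hence $G$ has no triangle.

We next show that the ends of every non-edge have a common neighbor.
We have seen this for two hubs.
For two vertices of $F$ with different indices, it follows from (c).
For two with the same index $g$, it follows from (d), which shows that all four nonzero values occur at $g$.
Consider a hub $z$ and a non-neighbor $x=x_{g,i}^\sigma$.
If $z_g\ne0$, then $x_{g,i}^{-\sigma}$ is a common neighbor.
If $z_g=0$, then (d) gives a hub adjacent to $x$ whose support is disjoint from that of $z$.

It remains to check the conditions of Lemma~\ref{lem:crit}, where now $\ell(J)=|C(J)|$.
Condition (H2) is immediate, and so is (H1), since hubs of type $\{g+1,g+4\}$ have entry $0$ at $g$.

Let $J$ be an independent set of hubs.
We have seen that $\ell(J)\ge1$ if $|J|=2$.
If $|J|\ge3$, then two of its hubs have intersecting types, so $\ell(J)\ge M^{1/2}/5$ by (a).
If $|J|>M^{1/2}/5$, then $J$ contains $\lceil M^{1/4}\rceil$ hubs of one type, so $\ell(J)\ge cM\ge10n\ge|J|$ by (b).
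This gives (H3).

Finally, let $z$ be adjacent to $x_{g,i}^\sigma$.
Apply (d) with the value $f$ that differs from $z_g$ in coordinate $i$ only.
The resulting hub $y$ is adjacent to neither $z$ nor $x_{g,i}^\sigma$, and $(g,i)$ is the only bag covered by $\{z,y\}$.
This gives (H4) and proves Theorem~\ref{thm:three}.

\section{Remarks and further research directions}\label{sec:rmk}

Theorem~\ref{thm:main} leaves Conjecture~\ref{conj} open for finitely many pairs.
Our proof gives no explicit value of $t_0$, partly because the Siegel--Walfisz theorem is ineffective.
The constructions are also far too large to reach the small cases.

\begin{ques}
Can $t_0$ be made small enough for the remaining pairs to be checked by computer?
\end{ques}

For $s\le(\log t)^2$, the graphs above and those of Theorem~\ref{thm:known} have $O(t)$ vertices, which is optimal up to a constant factor.
For larger $s$ there is a gap between $2s+2t-7$ and $2st$.

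\begin{ques}
Are there doubly saturated $R(s,t)$-good graphs on $O(t)$ vertices for all $3\le s\le t$ with $t$ large?
\end{ques}

The graphs in Theorem~\ref{thm:known}(i) and (ii) are circulants, whereas ours are only assembled from symmetric parts.

\begin{ques}
Is there a vertex-transitive doubly saturated $R(s,t)$-good graph for all but finitely many pairs $3\le s\le t$?
\end{ques}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:colour}}

Cover the vertices by disjoint copies of $K_4$ and $K_{3,3}$, and color the edges of these properly with $1,2,3$.
Chetwynd and Hilton~\cite{CH} proved that a $d$-regular graph on an even number $n$ of vertices has a proper $d$-edge-coloring if $d\ge6n/7$.
So the remaining $(n-4)$-regular graph can be colored with $4,\ldots,n-1$.

Assign each copy to $X_0$, $X_1$, or $X_2$, uniformly and independently.
Then (a) holds.
The number of edges of a given color inside $X_i$ has mean at least $n/18$, and it changes by at most $6$ when one copy is reassigned.
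By Azuma's inequality, (b) holds with probability $1-3ne^{-\Omega(n)}$.

\subsection*{Proof of Lemma~\ref{lem:part}}

There are $(2q-1)p^{29}$ polynomials whose type is at distance less than $q$ from $0$, and at most $p^4$ of them are differences of adjacent hubs.
So $|\D|=(1+o(1))p^{30}/(k+1)$.

Fix a partition of $\F_p$ into three sets of size at least $p/4$, none of which contains two consecutive elements, and use it for all $\delta$ of type $0$.
Every other $\delta$ gets a partition into intervals.
Its list of sizes is either that of the fixed partition or one of
\[(p),\qquad\Bigl(\frac{p-1}2,\frac{p+1}2\Bigr),\qquad\Bigl(\frac{p-3}2,\frac{p+3}2\Bigr).\]
For each direction $L$ and each of the four lists, reserve two members of $\D_L$ of nonzero type and give them that list.
Then (P1) and (P2) hold, however the rest are chosen.

So far we have treated $O(p^{29})=o(|\D|)$ differences.
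Let $D$ be the number that remain.
The three displayed lists contribute amounts $V_1,V_2,V_3$ to the sum in (P3), where
\[V_1=\binom{p^2}2+1,\qquad V_1-V_2=\frac{p^2(p^2-1)}4-1,\qquad V_3-V_2=2p^2.\]
Suppose that $D_1$ of the remaining differences get the first list, $D_3$ get the third, and the rest get the second.
Then (P3) becomes
\[D_1(V_1-V_2)+2p^2D_3=T,\]
where $T$ is obtained from $t-2-DV_2$ by subtracting the contributions already fixed.
These total $o(Dp^4)$, and both $V_2$ and $V_1-V_2$ are $(1/4+o(1))p^4$.
So \eqref{eq:p} gives $0.05Dp^4\le T\le0.2Dp^4$.

The number $V_1-V_2$ is odd and prime to $p$.
Choose $0\le D_3<V_1-V_2$ with $2p^2D_3\equiv T\pmod{V_1-V_2}$.
Then $D_1$ is a nonnegative integer and $D_1+D_3\le(0.8+o(1))D\le D$, as required.

\subsection*{Proof of Lemma~\ref{lem:label}}

Let $r=|\Phi|$, and identify $\Phi$ with $\Z_r$ in cyclic order.
Elements that are consecutive in $\F_p$ remain consecutive, so it suffices to obtain (L2) in $\Z_r$.
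Put $E=\{0,\pm1\}\subseteq\Z_r$.
Index $S_h$ by the group $A=\Z_r\times\Z_p$, and write $\lambda_1$ for the first coordinate of $\lambda\in A$.
We construct $g\colon A\to\Z_r$, taking every value $p$ times, such that $g(0)=0$ and
\begin{equation}
g(\lambda)-\lambda_1\notin E\quad\text{and}\quad g(\lambda)-g(-\lambda)-\lambda_1\notin E\qquad\text{for all }\lambda\ne0.\tag{$*$}
\end{equation}
The second condition is the same for $\lambda$ and $-\lambda$.
It is automatic if $\lambda=-\lambda\ne0$, since then $\lambda_1=r/2$.

Start with $g(\lambda)=-\lambda_1$.
Then $(*)$ holds at $\lambda$ unless $2\lambda_1\in E$ or $3\lambda_1\in E$, in which case we call $\lambda$ {\it bad}.
There are at most $15p$ bad elements, and they are closed under negation.
For each bad $\lambda\ne0$ in turn, swap $g(\lambda)$ with $g(\mu)$, where $\mu$ is not bad and neither $\mu$ nor $-\mu$ has been used before.
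Requiring $(*)$ at $\lambda$ and $\mu$ after the swap excludes at most $15$ values of $\mu_1$.
In all, at most $60p<|A|$ choices of $\mu$ are excluded, so the swap is possible.
It does not spoil $(*)$ at any other element, and so we obtain $g$.

Give $v_{jl}$ the first label $l_1+g(j-l)$.
With $\lambda=j-l$, this exceeds the first labels of $v_{jj}$ and $v_{lj}$ by the two expressions in $(*)$, so (L2) holds.
Every first label occurs $p$ times in each column.
Number these $p$ vertices by $\F_p$ to get the second labels.

Now rename the indices $1,\ldots,h$.
The non-adjacent pairs in different columns form five orbits, represented by
\[\{v_{11},v_{22}\},\quad\{v_{12},v_{13}\},\quad\{v_{11},v_{23}\},\quad\{v_{12},v_{23}\},\quad\{v_{12},v_{34}\}.\]
Each orbit contains a pair with equal first labels.
For the first two this is the pigeonhole principle, since $h-1>r$.
For the last three, fix $v_{11}$, $v_{23}$, or $v_{12}$, and look in column $3$, $2$, or $4$, respectively.
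That column has $p$ vertices with the required first label, and at most three of them give a pair outside the orbit.

The five pairs so chosen involve at most ten columns.
Give these columns distinct points, and give points to the other columns so that all $29$ available points are used.
Then (L1) and (L3) hold.

\end{document}
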